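\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Hil}{\mathbf{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{The identities of Hilbert lattices have no finite basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the identities of the ortholattice of closed subspaces of an
infinite-dimensional Hilbert space have no basis in finitely many variables.
This remains true if all generalized orthoarguesian laws and all identities
that come from states are granted as axioms. We also prove that the projection
lattice of a von Neumann algebra is finitely based if and only if the algebra
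is a direct sum of algebras of types $\mathrm I_1$ and $\mathrm I_2$.
\end{abstract}

\maketitle

\section{Introduction}

The following theorem is due to Kalmbach \cite{Kal77}.
\begin{theorem}
A lattice identity that holds in all orthomodular lattices holds in all lattices.
\end{theorem}
Her proof embeds a bounded lattice $L$ into an orthomodular lattice $K(L)$.
Harding \cite{Har} recognized $K$ as the free functor from bounded posets to
orthomodular posets, and Jen\v ca \cite{Jen} identified the algebras of the
resulting monad as the effect algebras. These results concern abstract quantum
structures. The example that motivates them all is the ortholattice $\CC(H)$ of
closed subspaces of a Hilbert space. Its identities are the laws of the quantum
logic of Birkhoff and von Neumann \cite{BvN}, and it is an old problem to list them.

There are two main sources of identities of $\CC(H)$ beyond orthomodularity.
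The first is the decomposition of vectors. It yields Day's orthoarguesian law
(see \cite{GG}) and the generalized orthoarguesian laws of Megill and
Pavi\v ci\'c \cite{MP00,MP11}. The second is the supply of states. Real-valued
states yield the identities of Godowski \cite{God} and Mayet \cite{May86}, and
vector-valued states yield further ones \cite{May06}. Every identity derived
from a strong set of states of either kind holds in all concrete orthomodular
lattices.

Godowski's identities form a strictly increasing sequence. This does not rule
out a finite basis for $\CC(H)$, since one stronger identity might imply them
all. It is known that the first-order theory of $\CC(H)$ is not finitely
axiomatizable \cite{HW}; see \cite{Her} for finite dimensions. To our knowledge,
the corresponding question for identities has remained open in infinite dimension.

We prove that there is no finite basis, and that the two sources above cannot
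be completed to a basis by any set of axioms in finitely many variables
(Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). The witnesses are finite
lattices that have many effect algebra morphisms into $\CC(H)$, but whose
orthogonal sums force non-commuting elements to have commuting images. We then
solve the finite basis problem for the projection lattice of every von Neumann
algebra (Theorem~\ref{thm:vN}).

Our finite lattices are given by Greechie diagrams \cite{Gre}. The idea of using
graphs of large girth against axiomatizability is familiar from algebraic logic,
see \cite{HV}. The last section combines Pfister's theorems on sums of squares
with the descent used in Piron's approach to Gleason's theorem \cite{Pir}.

\section{Preliminaries}

For the basic theory of orthomodular lattices we refer to \cite{Kal83}.

\subsection{Orthomodular lattices}
Identities, subalgebras and embeddings refer to the operations
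$\wedge,\vee,{}',0,1$. We write $a\perp b$ for $a\leq b'$. Elements $a,b$
{\em commute} if and only if
$$
(a\wedge b)\vee(a\wedge b')\vee(a'\wedge b)\vee(a'\wedge b')=1.
$$

\subsection{Effect algebras}
An orthomodular lattice is an effect algebra, with $a\oplus b=a\vee b$ defined
for $a\perp b$. So is the set of idempotents of a unital real algebra, with
$p\oplus q=p+q$ defined when $pq=qp=0$. For idempotents $p,q$, the last condition
is equivalent to $p+q$ being idempotent. A {\em morphism of effect algebras}
preserves $1$ and $\oplus$.

By a {\em state} we shall mean a morphism of effect algebras into $\{0,1\}$.
An orthomodular lattice is {\em concrete} if, whenever $a\not\leq b$, there is a
state $s$ with $s(a)=1$ and $s(b)=0$.

\subsection{Hilbert lattices}
Hilbert spaces are complex, and we identify closed subspaces with projections.
The variety generated by all the lattices $\CC(H)$ is denoted by $\Hil$.

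Let $(M_0,N_0),\dots,(M_n,N_n)$ be pairs of elements with $M_i\perp N_i$, where
$n\geq1$. Put
\begin{align*}
t_1(i,j)&=(M_i\vee M_j)\wedge(N_i\vee N_j),\\
t_m(i,j)&=t_{m-1}(i,j)\wedge\bigl(t_{m-1}(i,m)\vee t_{m-1}(m,j)\bigr)
\qquad(2\leq m\leq n).
\end{align*}
The {\em generalized orthoarguesian laws}, in the form given in \cite{MP11}, are
\begin{equation}\label{eq:oa}
\bigwedge_{i=0}^n(M_i\vee N_i)\leq
N_0\vee\bigl(M_0\wedge(M_1\vee t_n(0,1))\bigr).
\end{equation}
They become identities if $N_i\wedge M_i'$ is substituted for $N_i$. They hold in
$\CC(H)$: if $v=u_i+w_i$ with $u_i\in M_i$ and $w_i\in N_i$ for all $i$, then
$u_i-u_j\in t_m(i,j)$ for all $m$.

The next lemma is our tool for showing that a lattice is not in $\Hil$.

\begin{lemma}\label{lem:obstruction}
Let $L\in\Hil$. There is a morphism of effect algebras $\pi$ from $L$ to the
idempotents of a unital real algebra with the following properties.
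\begin{enumerate}
\item[(a)] If $\pi(a)\pi(b)=\pi(b)\pi(a)$, then $a$ and $b$ commute.
\item[(b)] If $\sum_{i=1}^n\pi(a)\pi(b_i)\pi(a)=0$, then $a\perp b_i$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
A product $\prod\CC(H_i)$ embeds into $\CC(\bigoplus H_i)$. Hence there is a
surjective homomorphism $h:A\to L$, where $A$ is a subalgebra of some $\CC(H)$.
Let $R$ be the real algebra of operators generated by $A$. Let $J$ consist of
those $T\in R$ that vanish on some $U\in A$ with $h(U)=1$. Clearly, $J$ is a left
ideal. If $T$ vanishes on $U$ and $P\in A$, then $TP$ vanishes on
$P'\vee(P\wedge U)$, which $h$ maps to $1$ if $h(U)=1$. So $J$ is a two-sided ideal.

For $P,Q\in A$, the operator $P-Q$ vanishes on $(P\wedge Q)\vee(P'\wedge Q')$. Thus
$h(P)=h(Q)$ implies $P-Q\in J$, and we may define $\pi:L\to R/J$ by
$\pi(h(P))=P+J$. If $h(P)\perp h(Q)$, we can replace $Q$ by $Q\wedge P'$ without
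changing $h(Q)$, and then $P\vee Q=P+Q$. Hence $\pi$ is a morphism of effect algebras.

Let $a=h(P)$ and $b=h(Q)$, and suppose that $PQ-QP$ vanishes on $U$, where $h(U)=1$.
For $v\in U$, the vectors $PQv$, $PQ'v$, $P'Qv$, $P'Q'v$ have sum $v$ and lie in
$P\wedge Q$, $P\wedge Q'$, $P'\wedge Q$, $P'\wedge Q'$, respectively. So $U$ is below
the join of these four subspaces. Applying $h$ proves (a).

Let $b_i=h(Q_i)$, and suppose that $\sum PQ_iP$ vanishes on $U$, where $h(U)=1$.
For $v\in U$ we get $\sum\|Q_iPv\|^2=0$. The closure of $\{Pv:v\in U\}$ is
$P\wedge(U\vee P')$, so this subspace is orthogonal to every $Q_i$.
Applying $h$ proves (b).
\end{proof}

\subsection{Greechie diagrams}
A {\em diagram} $\Gamma$ is a finite family of three-element sets, called
{\em blocks}. The elements of the blocks are called {\em atoms}. A {\em loop} of
length $r\geq2$ is a cycle with $r$ blocks in the incidence graph of atoms and
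blocks. The {\em girth} is the least length of a loop. A {\em forest} is a diagram
without loops, and a {\em tree} is a connected forest. Distinct atoms in a common
block are {\em neighbours}, written $a\perp b$. Distance in the graph of neighbours
is denoted by $d$.

By Greechie's theorem \cite{Gre}, a diagram of girth at least $5$ determines an
orthomodular lattice $L(\Gamma)$. Its elements are $0$, $1$, the atoms $a$ and the
coatoms $a'$, and $a\leq b'$ holds exactly when $a,b$ are neighbours. Two distinct
atoms have at most one common neighbour. Their join is $c'$ if $c$ is such a
neighbour, and $1$ if there is none. Distinct atoms commute only if they are neighbours.

A {\em state} of a diagram is a $\{0,1\}$-valued function on its atoms with sum $1$
on each block. These functions correspond to the states of $L(\Gamma)$.

\begin{lemma}\label{lem:tree}
In a forest, a state can take any prescribed values on at most two atoms, except for
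the value $1$ on two neighbours. It can moreover be chosen to vanish on the
interior atoms of the shortest path between the two atoms.
\end{lemma}
\begin{proof}
Give the interior atoms the value $0$ and complete each block of the path by
means of its third atom. Then add the remaining blocks one at a time, in such an order
that each has at most one atom whose value is already fixed.
\end{proof}

\section{Diagrams of large girth}

Harding and Wang \cite{HW} point out that few orthomodular lattices are known to
embed into $\CC(H)$. We need the following supply of them.

\begin{lemma}\label{lem:forest}
If $\Gamma$ is a forest, then $L(\Gamma)$ embeds into $\CC(\ell^2)$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of families $(P_t)$ of projections on $\ell^2$, indexed by
the atoms, whose sum over each block is $1$. With the strong operator topology,
$\Omega$ is a nonempty Polish space.

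Let $s$ be a state. We first note that the families admitting a unit vector $e$ with
\begin{equation}\label{eq:eigen}
P_te=s(t)e\quad\text{for all atoms }t
\end{equation}
are dense in $\Omega$. Indeed, let $U_n:\ell^2\oplus\mathbb C\to\ell^2$ be a unitary
that fixes the first $n$ basis vectors. Then $U_n(P_t\oplus s(t))U_n^*$ converges
strongly to $P_t$. In particular, each condition $P_a\neq0$ is open and dense.

Call $(a,b,c)$ {\em admissible} if either $c$ is an interior atom of the shortest path
from $a$ to $b$, or the atoms $a,b$ lie in different components and $c=0$. We put
$P_0=0$. For an admissible triple, a vector $\xi$ and $\varepsilon>0$, the condition
\begin{equation}\label{eq:dense}
\|(1-P_c)\xi-P_ay-P_bz\|<\varepsilon\quad\text{for some }y,z\in\ell^2
\end{equation}
defines an open subset of $\Omega$. Let us prove that it is dense.

By Lemma~\ref{lem:tree}, there is a state with $s(a)=s(b)=1$ and $s(c)=0$. It suffices
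to approximate a family that satisfies (\ref{eq:eigen}). Write
$(1-P_c)\xi=\lambda e+\zeta$ with $\zeta\perp e$. If $\zeta=0$, then (\ref{eq:dense})
already holds. Otherwise, let $V$ be a rotation through a small nonzero angle in the
plane spanned by $e$ and $\zeta$. This plane lies in the kernel of $P_c$, so $V$
commutes with $P_c$. Replace $P_t$ by $VP_tV^*$ for the atoms $t$ that remain connected
to $b$ when $c$ is deleted from the incidence graph. These do not include $a$. The new
family is in $\Omega$ and is close to the old one. The sum of the ranges of $P_a$ and
$P_b$ now contains $e$ and $Ve$, hence also $\zeta$. So (\ref{eq:dense}) holds.

By Baire's theorem, there is a family of nonzero projections with
$1-P_c\leq P_a\vee P_b$ for all admissible triples. Extend it to $L(\Gamma)$ by
$P_{a'}=1-P_a$ and $P_1=1$. This map preserves order and orthocomplements.

We claim that $P_a\vee P_b=P_{a\vee b}$ for atoms $a,b$. This is immediate if
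$d(a,b)\leq2$ or if $a,b$ lie in different components. Otherwise the path from $a$ to
$b$ has two orthogonal interior atoms $c_1,c_2$, and
$P_a\vee P_b\geq(1-P_{c_1})\vee(1-P_{c_2})=1$.

Next, let $a,c$ be atoms with $a\not\leq c'$. We claim that $P_a\vee P_{c'}=1$. The
case $a=c$ is trivial. If $d(a,c)=2$, let $\{c,u,w\}$ be the block with $u\perp a$. Then
$P_a\vee P_{c'}$ is above both $P_a\vee P_w=1-P_u$ and $P_u$. If $d(a,c)\geq3$, then
$c$ has a neighbour $w$ with $d(a,w)\geq3$, and $P_a\vee P_w=1$.

Finally, if $b'$ and $c'$ are distinct coatoms, then some atom $a\leq b'$ is not
below $c'$, so $P_{b'}\vee P_{c'}=1$. Thus our map is a homomorphism. It sends no
atom to $0$, so it is injective.
\end{proof}

\begin{lemma}\label{lem:local}
Let $k\geq2$ and let $\Gamma$ have girth greater than $3k$. Then every subalgebra of
$L(\Gamma)$ with $k$ generators embeds into $\CC(\ell^2)$.
\end{lemma}
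\begin{proof}
Choose a set $\Delta$ of at most $k$ blocks such that $L(\Delta)$ contains the
generators. Whenever two atoms of $\Delta$ are joined by a path of one or two blocks
that is not contained in $\Delta$, add this path to $\Delta$. As long as
$|\Delta|\leq3k-2$, the two atoms lie in different components of $\Delta$, for
otherwise there would be a loop of length at most $3k$. So the process stops after at
most $k-1$ steps, with $|\Delta|\leq3k-2$. Then $\Delta$ is a forest, and $L(\Delta)$
is a subalgebra of $L(\Gamma)$. Apply Lemma~\ref{lem:forest}.
\end{proof}

The laws (\ref{eq:oa}) have arbitrarily many variables, so they require a separate
argument.

\begin{lemma}\label{lem:oa}
If $\Gamma$ has girth at least $13$, then $L(\Gamma)$ satisfies all generalized
orthoarguesian laws.
\end{lemma}
\begin{proof}
Let $x$ be an atom below the left-hand side of (\ref{eq:oa}). For an atom $a$ with
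$d(a,x)=2$, let $a^\dagger$ be the third atom of the block that contains $a$ and the
common neighbour of $a$ and $x$. For $d(a,x)\geq3$, put $a^\dagger=a'$.

Call the pairs $(x,0)$ and $(0,x)$ {\em trivial}. Call $(a,a^\dagger)$ and
$(a^\dagger,a)$ {\em near} if $d(a,x)=2$ and {\em far} if $d(a,x)\geq3$. Let $D$ be the
set of all these pairs. Every orthogonal pair $(M,N)$ with $x\leq M\vee N$ is above a
member of $D$. The right-hand side of (\ref{eq:oa}) is isotone, so we may assume that
all $(M_i,N_i)$ belong to $D$. Note that
\begin{equation}\label{eq:pairs}
x\vee M=x\vee N=M\vee N\qquad\text{for }(M,N)\in D.
\end{equation}

For $\sigma=(M_\sigma,N_\sigma)$ and $\rho=(M_\rho,N_\rho)$ in $D$, write
$T(\sigma,\rho)=(M_\sigma\vee M_\rho)\wedge(N_\sigma\vee N_\rho)$. We claim that
\begin{equation}\label{eq:triangle}
T(\sigma,\rho)\leq T(\sigma,\tau)\vee T(\tau,\rho)\qquad(\sigma,\rho,\tau\in D).
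\end{equation}
This implies $t_n(0,1)=t_1(0,1)$. So it reduces (\ref{eq:oa}) to the case $n=1$,
which has four variables and holds by Lemma~\ref{lem:local}.

Fix an atom $e$, and write $\sigma\sim\rho$ if $T(\sigma,\rho)\leq e'$. Since every
element is a meet of coatoms, (\ref{eq:triangle}) will follow if $\sim$ is always
transitive. It is clearly reflexive and symmetric. Put
$$
D_1=\{\sigma\in D:M_\sigma\perp e\},\qquad D_2=\{\sigma\in D:N_\sigma\perp e\}.
$$
Any two members of $D_1$ are related, and so are any two members of $D_2$. By
(\ref{eq:pairs}), $D_1=D_2$ if $e\perp x$, and otherwise $D_1\cap D_2=\emptyset$.

Suppose that $\sigma\sim\rho$, where $\sigma,\rho$ are distinct and are neither both
in $D_1$ nor both in $D_2$. It suffices to prove that they lie outside $D_1\cup D_2$
and are related to no third pair.

Neither $M_\sigma\vee M_\rho$ nor $N_\sigma\vee N_\rho$ is below $e'$, but their meet
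is. So these two elements are incomparable. By (\ref{eq:pairs}), neither pair is
trivial. A nontrivial pair is determined by either of its entries, so
$$
M_\sigma\vee M_\rho=p',\qquad N_\sigma\vee N_\rho=q'
$$
for distinct atoms $p,q$, both different from $e$. If $p\perp x$, then (\ref{eq:pairs})
gives $q'\leq p'$, which is false. Hence $p\not\perp x$, and likewise $q\not\perp x$.

By the girth assumption, an atom at distance at least $2$ from $x$ has at most one
neighbour at distance $2$ from $x$, and $x$ itself has none. Applying this to $p$, we
see that $\sigma$ and $\rho$ are not both near. A far pair with $M\perp p$ and
$N\perp q$ equals $(q,q')$ or $(p',p)$, and in either case $p\perp q$. A near pair
$(a,a^\dagger)$ with $a\perp p$ and $a^\dagger\perp q$ then has $a=q$ or
$a^\dagger=p$, since otherwise $a$ and $q$ would have two common neighbours.
Therefore, after interchanging $\sigma$ and $\rho$ if necessary,
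$$
\sigma=(q,q^\dagger),\qquad\rho=(p^\dagger,p).
$$
Let $\{p,q,c\}$ be the block containing $p$ and $q$. Then $T(\sigma,\rho)=c$, so
$c\perp e$ and $d(e,p)=d(e,q)=2$.

Suppose that $q^\dagger$ is an atom. It is not $p$, because $\sigma\neq\rho$, and it is
not $c$, because $p\not\perp x$. So the path $e,c,q,q^\dagger$ uses three different
blocks, and $d(e,q^\dagger)=3$. The other possibility is $q^\dagger=q'$. In both cases
$\sigma\notin D_1\cup D_2$, and $q$ is the only entry of $\sigma$ that is an atom at
distance $2$ from $e$.

Now let $\sigma\sim\tau$ with $\tau\neq\sigma$. The analysis above applies to
$\sigma,\tau$ as well. It shows that $\tau=(p_1^\dagger,p_1)$, where $p_1$ is the third
atom of the block containing $q$ and the common neighbour of $q$ and $e$. Thus
$\tau=\rho$. The argument for $\rho$ is symmetric.
\end{proof}

\section{The finite counterexamples}

We first find linear relations that force idempotents to commute. Let $m=60$, let $X$
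be a set with $3m$ elements, and let $\cS$ be the set of its $m$-element subsets. We
write $\chi_S\in\R^X$ for the characteristic vector of $S$.

\begin{lemma}\label{lem:family}
There is a family $\cF\subseteq\cS$ with the following properties.
\begin{enumerate}
\item[(a)] $\cF$ contains a partition $\{R_1,R_2,R_3\}$ of $X$ and at least one further
set. Any two members of $\cF$ intersect, unless they are distinct members of this
partition.
\item[(b)] Let $P_S$, $S\in\cF$, be idempotents of a unital real algebra $R$. Suppose
that $P_{R_1}+P_{R_2}+P_{R_3}=1$, and that $\sum\lambda_SP_S=0$ whenever
$\sum\lambda_S\chi_S=0$. Then the $P_S$ commute with each other.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be the space of real functions on $\cS$ given by polynomials of degree at most
$2$ in the coordinates of $\chi_S$. Its dimension $n$ is at most $180^2$. Let
$f_1,\dots,f_n$ be an orthonormal basis of $Q$ for the uniform probability on $\cS$.
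The function $\sum f_i^2$ does not depend on the basis, so it is invariant under the
permutations of $X$. Hence it is the constant $n$. If $0\neq f\in Q$ has support of
probability $\delta$, the Cauchy--Schwarz inequality gives
$$
\max f^2\leq n\|f\|^2\leq n\delta\max f^2 .
$$
Thus $\delta\geq1/n$. On the other hand, the members of $\cS$ disjoint from a given one
have probability at most $(2/3)^{60}$, and $(n+3)(2/3)^{60}<1/n$.

Start with a partition $\cF=\{R_1,R_2,R_3\}\subseteq\cS$. As long as some nonzero
$f\in Q$ vanishes on $\cF$, add a set $S$ that has $f(S)\neq0$ and meets all members of
$\cF$. Each step lowers the dimension of the space of such $f$. So there are at most $n$
steps, and the estimates above show that each step is possible. At the end, no nonzero
member of $Q$ vanishes on $\cF$. In particular, the vectors $\chi_S$, $S\in\cF$, span
$\R^X$. This proves (a).

Under the hypotheses of (b), there is a linear map $\phi:\R^X\to R$ with $\phi(1)=1$ and
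$\phi(\chi_S)=P_S$ for $S\in\cF$. For every linear functional $\ell$ on $R$, the function
$S\mapsto\ell\bigl(\phi(\chi_S)^2-\phi(\chi_S)\bigr)$ belongs to $Q$ and vanishes on $\cF$.
Hence $\phi(\chi_S)$ is idempotent for every $S\in\cS$.

If $S,T\in\cS$ are disjoint, then $\phi(\chi_S)+\phi(\chi_T)$ is the idempotent
$1-\phi(\chi_{X\setminus(S\cup T)})$, so $\phi(\chi_S)\phi(\chi_T)=0$. The $m$-element
subsets of a set $Y$ with $|Y|>m$ span $\R^Y$. Varying $T$, we get
$\phi(\chi_S)\phi(\chi_{\{j\}})=0$ for $j\notin S$. Varying $S$, we get
$\phi(\chi_{\{i\}})\phi(\chi_{\{j\}})=0$ for $i\neq j$. So the range of $\phi$ is
commutative.
\end{proof}

Next we build a diagram of large girth that imposes one linear relation and leaves the
states otherwise almost unconstrained. We use the following two theorems.
\begin{itemize}
\item (Nedela and \v Skoviera \cite{NS}.) If a finite connected cubic vertex-transitive
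graph has girth $g$, then every edge cut with fewer than $g$ edges has a side that induces
an acyclic subgraph.
\item (Gale and Hoffman, see \cite[Chapter 11]{Sch}.) Consider a finite directed graph with
integer bounds $l_e\leq h_e$ on its edges and integer supplies, of sum zero, at its
vertices. Suppose that there is no integer flow within these bounds with these supplies as
net outflows. Then the total supply of some vertex set $Y$ exceeds
$\sum_{e\text{ leaves }Y}h_e-\sum_{e\text{ enters }Y}l_e$.
\end{itemize}

Suppose that a diagram has distinguished atoms $u_1,\dots,u_r,w_1,\dots,w_r$. We call them
{\em terminals} and call the other atoms {\em inner}. A $\{0,1\}$-valued function $f$ on the
terminals is {\em balanced} if $\sum f(u_i)=\sum f(w_i)$.

\begin{lemma}\label{lem:gadget}
Let $r\geq1$ and $g\geq18r+18$. There is a diagram of girth at least $g$ with $2r$
terminals, each lying in one block and at mutual distance at least $g$, that has the
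following properties.
\begin{enumerate}
\item[(a)] If a map $\pi$ from the atoms to an abelian group has the same sum on all blocks,
then $\sum\pi(u_i)=\sum\pi(w_i)$.
\item[(b)] Every balanced $f$ extends to a state. If $\alpha$ is inner and $f$ vanishes on
the terminals orthogonal to $\alpha$, the state can be chosen with value $1$ at $\alpha$.
\item[(c)] Let $\alpha,\beta$ be distinct non-orthogonal inner atoms. Call a balanced $f$
{\em good} if it extends to a state with value $1$ at both. Then either there are a terminal
$z$ and $\varepsilon\in\{0,1\}$ such that every balanced $f$ with $f(z)=\varepsilon$ is good,
or every balanced $f$ that vanishes on the terminals orthogonal to $\alpha$ or $\beta$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$ is residually finite. So it has normal
subgroups of finite index that consist of words of even length and contain no short
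nontrivial word. The Cayley graphs of the quotients are connected, cubic, bipartite and
vertex-transitive, and they have arbitrarily large girth. Let $G$ be such a graph, with
vertex classes $\cA$ and $\cB$. Note that $|\cA|=|\cB|$.

Choose $r$ edges evenly spaced on a shortest cycle. Cut the $i$-th of them into a half $u_i$
attached to $\cA$ and a half $w_i$ attached to $\cB$. Regard the edges and halves as atoms and
the vertices as blocks. If the girth of $G$ is large enough, the girth and distance
requirements hold. To prove (a), subtract the sum over the blocks in $\cB$ from the sum over
the blocks in $\cA$.

Put $N=6r+6$. Let $f$ be balanced, and extend it by the value $1$ to at most two inner atoms.
Call the atoms in its domain {\em prescribed}. An {\em obstruction} is a connected set of fewer
than $N$ blocks that has no state agreeing with $f$. We claim that, if $f$ does not extend to
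a state, then there is an obstruction.

Direct the uncut edges from $\cA$ to $\cB$. Put $l_e=h_e=f(e)$ for prescribed atoms, and
$l_e=0$, $h_e=1$ for the others. Give a block the supply $1$ minus the value of its terminal,
if it has one, and reverse the sign on $\cB$. The supplies have sum zero since $f$ is balanced.
States extending $f$ are exactly the integer flows for these data. So there is a set $Y$ of
blocks with
\begin{equation}\label{eq:cut}
|Y\cap\cA|-|Y\cap\cB|>\sum_{e\in\partial_\cA}h_e-\sum_{e\in\partial_\cB}l_e .
\end{equation}
Here $\partial_\cA$ consists of the atoms, terminals included, that lie in exactly one block of
$Y$, this block being in $\cA$. The set $\partial_\cB$ is defined in the same way.

The left-hand side of (\ref{eq:cut}) equals $(|\partial_\cA|-|\partial_\cB|)/3$. Hence
$$
\sum_{e\in\partial_\cA}\Bigl(h_e-\frac13\Bigr)+
\sum_{e\in\partial_\cB}\Bigl(\frac13-l_e\Bigr)<0 .
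$$
An atom that is not prescribed contributes at least $1/3$. Each of the at most $2r+2$ prescribed
atoms contributes at least $-2/3$. Therefore $|\partial_\cA|+|\partial_\cB|<N$, and the edge cut
of $G$ given by $Y$ has fewer than $N$ edges. So $Y$ or its complement is acyclic. An acyclic set
of $j\geq1$ vertices of a cubic graph has at least $j+2$ edges in its cut. Thus $Y$ or its
complement has fewer than $N$ blocks.

A state $s$ of $Y$ agreeing with $f$ would give
$$
|Y\cap\cA|-|Y\cap\cB|=\sum_{e\in\partial_\cA}s(e)-\sum_{e\in\partial_\cB}s(e),
$$
contrary to (\ref{eq:cut}). A state of the complement agreeing with $f$ gives the same equality,
with $s=f$ on the terminals, because $|\cA|=|\cB|$ and $f$ is balanced. So a component of the
smaller side is an obstruction, and the claim is proved.

An obstruction is a tree with at most one terminal. By Lemma~\ref{lem:tree}, it contains either
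three prescribed atoms or two neighbours with prescribed value $1$. This proves (b). It also
proves the second alternative of (c), unless both $\beta$ and some terminal $z$ are at distance
at most $N$ from $\alpha$.

In this remaining case, let $\cT$ consist of the blocks that contain an atom at distance at most
$N$ from $\alpha$. Since $g\geq3N$, this is a tree whose only terminal is $z$. Choose a state $s$
of $\cT$ with $s(\alpha)=s(\beta)=1$, and put $\varepsilon=s(z)$. Suppose that $f(z)=\varepsilon$.
An obstruction containing $\alpha$ would lie in $\cT$, where $s$ agrees with $f$. Any other
obstruction would contain a terminal with value $1$ orthogonal to $\beta$. That terminal would lie
in $\cT$, contrary to $s(\beta)=1$. So $f$ is good.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k$ there is a finite orthomodular lattice $W$ with the following properties.
\begin{enumerate}
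\item[(a)] Every subalgebra of $W$ with $k$ generators embeds into $\CC(\ell^2)$.
\item[(b)] $W$ satisfies all generalized orthoarguesian laws.
\item[(c)] $W$ is concrete.
\item[(d)] $W$ fails an identity that holds in $\CC(H)$ for every Hilbert space $H$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $k\geq4$. Let $\cF$ be as in Lemma~\ref{lem:family}. The space of linear
relations among the vectors $\chi_S$, $S\in\cF$, is spanned by finitely many relations with
integer coefficients. All members of $\cF$ have the same size, so each of these relations can be
written as
\begin{equation}\label{eq:relation}
\chi_{S_1}+\dots+\chi_{S_r}=\chi_{T_1}+\dots+\chi_{T_r},
\end{equation}
with repetitions allowed. Add one trivial relation of this form in which every member of $\cF$
occurs.

Choose $g>3k$ with $g\geq18r+18$ for all the lengths $r$ that occur. For each relation
(\ref{eq:relation}), take a separate copy of the diagram from Lemma~\ref{lem:gadget}, and identify
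$u_i$ with $S_i$ and $w_i$ with $T_i$. Let $\Gamma$ consist of these copies and the block
$\{R_1,R_2,R_3\}$. A loop of $\Gamma$ either comes from a loop of one copy or contains a path between
two distinct terminals of a copy. Hence $\Gamma$ has girth at least $g$.

Put $W=L(\Gamma)$. Then (a) and (b) follow from Lemmas~\ref{lem:local} and~\ref{lem:oa}.

Let us prove (c). If $a\not\leq b$, there are non-orthogonal atoms $\alpha\leq a$ and $\beta\leq b'$,
possibly equal. We need a state with value $1$ at $\alpha$ and $\beta$. For $\xi\in X$, the function
$S\mapsto\chi_S(\xi)$ is a state of the block $\{R_1,R_2,R_3\}$ and is balanced on every copy. It can
be extended to the copies independently. An inner atom is orthogonal to at most one member of $\cF$.
We choose $\xi$ as follows and apply Lemma~\ref{lem:gadget}.
\begin{itemize}
\item If $\alpha,\beta\in\cF$, take $\xi\in\alpha\cap\beta$.
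\item If $\alpha$ is inner and $\beta\in\cF$, take $\xi\in\beta$ outside the member of $\cF$
orthogonal to $\alpha$, if there is one. This is possible because that member differs from $\beta$
and has the same size. The case with $\alpha,\beta$ interchanged is symmetric.
\item If $\alpha,\beta$ are inner and are equal or lie in different copies, take $\xi$ outside the
members of $\cF$ orthogonal to them. Two members of $\cF$ do not cover $X$.
\item If $\alpha,\beta$ are distinct inner atoms of one copy, use Lemma~\ref{lem:gadget}(c). It requires
either a given value of one $\chi_S(\xi)$ or that $\xi$ avoid at most two members of $\cF$. Both are
possible.
\end{itemize}

Let us prove (d). Suppose that $W\in\Hil$, and let $\pi$ be as in Lemma~\ref{lem:obstruction}. The sum
of $\pi$ over every block is $1$. By Lemma~\ref{lem:gadget}(a), the idempotents $\pi(S)$, $S\in\cF$,
satisfy all the relations (\ref{eq:relation}). By Lemma~\ref{lem:family}(b), they commute. Hence all
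members of $\cF$ commute in $W$. But a member of $\cF$ outside the partition is not a neighbour of
$R_1$, so it does not commute with $R_1$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:main}
Let $H$ be an infinite-dimensional Hilbert space and let $k$ be a natural number. The identities of
$\CC(H)$ do not all follow from the union of these three sets:
\begin{itemize}
\item the universal sentences in $k$ variables that are true in $\CC(H)$;
\item the generalized orthoarguesian laws;
\item the identities true in all concrete orthomodular lattices.
\end{itemize}
In particular, the variety generated by $\CC(H)$ is not finitely based.
\end{corollary}
\begin{proof}
The lattice $\CC(\ell^2)$ embeds into $\CC(H)$, since $H\cong\ell^2\otimes H$. So the lattice $W$ of
Theorem~\ref{thm:main} satisfies all three sets, but fails an identity of $\CC(H)$.
\end{proof}

\section{Projection lattices}

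Lemma~\ref{lem:forest} uses infinite dimension. To treat finite von Neumann algebras as well, we need
modular counterexamples. These will not be concrete.

The {\em level} of a field is the least number of squares with sum $-1$. We use two theorems of Pfister,
see \cite[Chapter XI]{Lam}.
\begin{itemize}
\item For every $n$, there is an extension field of $\R$ of level $2^n$.
\item In an extension of $\R$ of transcendence degree at most $n$, every sum of squares is a sum of
$2^n$ squares.
\end{itemize}
If $x^2+y^2+z^2$ has no nontrivial zero over a field $F$, then the subspaces of $F^3$ form a modular
ortholattice $\CC(F^3)$ with respect to the standard bilinear form.

\begin{lemma}\label{lem:field}
For every $k\geq1$ there is a field $F$ such that $\CC(F^3)$ satisfies all identities of $\CC(\R^3)$ in
$k$ variables, but $\CC(F^3)\notin\Hil$.
\end{lemma}
\begin{proof}
Let $E\supseteq\R$ have level $s=2^{2k+1}$, and let $F=E((t))$ be the field of Laurent series. Comparing
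lowest coefficients shows that $F$ has level $s$ too. In particular, $\CC(F^3)$ is defined.

Any $k$ subspaces of $F^3$ are defined over a subfield $F_0$ generated over $\R$ by $2k$ elements. If $-1$
were a sum of squares in $F_0$, it would be a sum of $2^{2k}<s$ squares. So $F_0$ has a real closure $F_1$.
The subalgebra generated by our subspaces embeds into $\CC(F_0^3)$, hence into $\CC(F_1^3)$. An identity of
$\CC(\R^3)$ is a first-order statement about the field, so it holds in $\CC(F_1^3)$ by Tarski's theorem.
This proves the first assertion.

Write $-1=x_1^2+\dots+x_s^2$ with nonzero $x_j\in E$, and put $\lambda_j=tx_j$. Then
$$
\prod_{j=1}^s(1+\lambda_j^2)^{-1}=1+t^2(1+t^2y)
$$
for some $y\in E[[t]]$. Since $1+t^2y$ is a square, there is $\lambda_{s+1}\neq0$ with
$\prod_{j=1}^{s+1}(1+\lambda_j^2)=1$. Define $J:F^2\to F^2$ by $J(a,b)=(-b,a)$. Then
$(1+\lambda J)(1-\lambda J)=1+\lambda^2$. Hence there are nonzero $\mu_1,\dots,\mu_n\in F$ with
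$\prod(1+\mu_iJ)=1$.

Put $z_0=(1,0)$ and $z_i=(1+\mu_iJ)z_{i-1}$, so that $z_n=z_0$. Consider the lines
$$
p=F(0,0,1),\qquad q_i=F(z_i,1),\qquad e_i=F(Jz_{i-1},0).
$$
The line $e_i$ is orthogonal to $p$ and to $q_{i-1}$, and $q_i\leq q_{i-1}\vee e_i$. So there is a line
$r_i$ with $q_{i-1}\oplus e_i=q_i\oplus r_i$.

Suppose that $\CC(F^3)\in\Hil$, and let $\pi$ be as in Lemma~\ref{lem:obstruction}. Summing over $i$ gives
$\sum\pi(e_i)=\sum\pi(r_i)$. Since $\pi(p)\pi(e_i)=0$, we obtain $\sum\pi(p)\pi(r_i)\pi(p)=0$, and so
$r_1\perp p$. The only line of the plane $q_0\vee e_1$ that is orthogonal to $p$ is $e_1$. Thus
$e_1=r_1\perp q_1$. But the inner product of $(Jz_0,0)$ and $(z_1,1)$ is $\mu_1\neq0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:vN}
Let $\mathcal M$ be a von Neumann algebra. If $\mathcal M$ is a direct sum of algebras of types
$\mathrm I_1$ and $\mathrm I_2$, then the identities of its projection lattice have a finite basis.
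Otherwise they have no basis in finitely many variables.
\end{theorem}
\begin{proof}
Let $\mathbf V\subseteq\Hil$ be the variety generated by the projection lattice. For every projection $e$,
the interval $[0,e]$ belongs to $\mathbf V$, being a homomorphic image of the subalgebra of elements that
commute with $e$.

Suppose that $\mathcal M$ is not of the stated form. Then it has three nonzero, orthogonal, equivalent
projections. Their sum $e$ is the unit of a copy of the $3\times3$ matrices, so $\CC(\R^3)$ embeds into
$[0,e]$. Hence the lattice from Lemma~\ref{lem:field} satisfies all identities of $\mathbf V$ in $k$
variables, but does not belong to $\mathbf V$. This holds for every $k$.

If $\mathcal M$ is abelian, then its projection lattice is Boolean and thus finitely based. In the remaining
case, the summand of type $\mathrm I_2$ is a nonzero algebra of $2\times2$ matrix functions, whose lattice
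operations are computed pointwise almost everywhere. So $\mathbf V$ is generated by $\CC(\mathbb C^2)$. This
lattice is a modular ortholattice in which
$$
\gamma(x,y)=(x\wedge y)\vee(x\wedge y')\vee(x'\wedge y)\vee(x'\wedge y')
$$
commutes with every element. We show that these finitely many identities define $\mathbf V$.

Let $L$ be a subdirectly irreducible, non-Boolean model of them. Its centre is trivial, so $\gamma(x,y)=0$
whenever $x,y$ do not commute. Fix such $x,y$ and let $0<z\leq x$. Since $z\wedge y=z\wedge y'=0$, the
element $z$ does not commute with $y$. Hence $z\vee y=1$, and modularity gives $z=x$. Thus $x$ is an atom, and
likewise so is $x'$. Therefore $L$ has height $2$, and each of its finitely generated subalgebras embeds into
$\CC(\mathbb C^2)$.
\end{proof}

\end{document}
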